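\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NEXPTIME}{\mathsf{NEXPTIME}}
\newcommand{\QPVASS}{\Q_+\text{-}\mathsf{PVASS}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\der}{\Rightarrow^*}
\newcommand{\type}{\operatorname{type}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\code}{\operatorname{code}}

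\title{A Short Proof that Reachability in Continuous\\ Pushdown VASS is $\NEXPTIME$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous pushdown VASS has a finite control, a stack, and counters over the nonnegative rationals, and may scale each counter update by a factor in $(0,1]$. Balasubramanian, Majumdar, Thinniyam and Zetzsche proved that reachability in this model is $\NEXPTIME$-complete. Their lower bound holds even for coverability with $85$ counters, unary numbers and bounded stack-height.

We give a short, self-contained proof of their theorem. For the upper bound, we guess a single linear program of exponential size. For the lower bound, we check a Turing machine computation by multiplying $3\times3$ matrices. This reduction keeps all the restrictions above and uses $8$ counters.
\end{abstract}

\section{Introduction}

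A pushdown vector addition system with states (PVASS) models a recursive program that manipulates nonnegative counters and cannot test them for zero. In the \emph{continuous} semantics, which goes back to David and Alla~\cite{DA87}, a step may apply any positive fraction of its update. Every discrete run is also a continuous run, so continuous unreachability is a certificate of safety. We write $\QPVASS$ for PVASS under this semantics.

Without a stack, continuous reachability is $\mathsf{NP}$-complete~\cite{BH17}. The complexity with a stack was determined by Balasubramanian, Majumdar, Thinniyam and Zetzsche~\cite{BMTZ24}.

\begin{theorem}[\cite{BMTZ24}]\label{thm:main}
The reachability problem for $\QPVASS$ is $\NEXPTIME$-complete.
\end{theorem}

Their upper bound turns the pumps of a grammar into letter-uniform semigroups in twice the dimension, and describes these in rational arithmetic with the help of automata for Parikh images. Their lower bound leads from a bounded Post correspondence problem through three intermediate machine models. A further construction in four stages makes the numbers unary.

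\paragraph{Contribution.}
We give a proof that avoids these constructions. It establishes the strong form of the result, \cite[Theorem~1.2]{BMTZ24}, with $8$ counters in place of $85$.

\begin{theorem}\label{thm:strong}
For $\QPVASS$ of arbitrary dimension with numbers in binary, reachability and coverability belong to $\NEXPTIME$. Both problems are $\NEXPTIME$-hard for $\QPVASS$ with $8$ counters, numbers in unary, and polynomially bounded stack-height.
\end{theorem}

We use only the textbook conversion of pushdown automata into grammars and the fact that linear programming is in polynomial time. The proof has three ingredients.

\paragraph{Ingredient I: Types of pumps.}
What high powers of a word can do to the counters depends only on its \emph{type}: its set of letters, and the signs of the first and last nonzero update of each counter. The two sides of a pump $A\der xAy$ can be repeated equally often, so each side may be replaced by its type. This shrinks a derivation to a word of exponential length, along which reachability is a linear program.

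\paragraph{Ingredient II: Paying for moved mass.}
We keep a fixed total mass $m$ in two banks of three counters. In a \emph{round}, mass moves from the first bank to the second through the columns of a matrix, and then returns. A controlling counter is paid for the mass that leaves the first bank. A round earns at most $m$, and if every round earns $m$, then the rounds perform exact matrix multiplications. One coverability condition thus enforces exponentially many multiplications. Three coordinates suffice to store two words and compare them, which is enough to check a Turing machine computation.

\paragraph{Ingredient III: Weighted halving.}
The controlling counter must reach $2^km$, for some polynomially large $k$. To make this a small number, we first halve the mass $k$ times. A telescoping sum shows that one more counter, with target $k$, forces these halvings to be exact.

\paragraph{Related work.}
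The closest work is~\cite{BMTZ24}. From it we keep the decomposition of derivations into a small tree and pumps, the comparison of two words encoded as numbers, the stack as a step counter, and the use of halving and of a controlling counter. Lemma~\ref{lem:type} is a form of the characterization of continuous reachability by Fraca and Haddad~\cite{FH15} and Blondin and Haase~\cite{BH17}. We prove it from scratch, following their strategy of moving away from the boundary and then taking small steps. Signs of first and last updates also appear in the polynomial-time algorithms of P\'erez and Rao for one counter~\cite{PR24}.

Certifying complete transfers by counting the transferred tokens is an idea of Czerwi\'nski, Lasota, Lazi\'c, Leroux and Mazowiecki~\cite{CLLLM21} for discrete VASS. The decreasing weights in Ingredient~III are modeled on the controlling counter of Czerwi\'nski and Orlikowski~\cite{CO21}. Encoding pairs of words by $3\times3$ matrices is due to Paterson~\cite{Pat70}. Section~\ref{sec:words} is the classical computation-history argument for Post's problem; see~\cite{Sip12}.

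Two later papers study the same semantics. In~\cite{BHMTZ25}, the update sequences between two counter valuations are shown to form an effectively regular language. This gives another proof of decidability, but the automata can have non-elementary size. Systems of fixed dimension without a stack are studied in~\cite{ABO26}.

\section{Preliminaries}

We write $\Q_+$ for the nonnegative rationals and $\varepsilon$ for the empty word. Vectors are compared componentwise.

\paragraph{Machine models.}
A $d$-dimensional $\QPVASS$ has finitely many states, stack symbols and rules. A rule has a source state, a target state, an \emph{update} $a\in\Z^d$, and at most one stack operation, which pushes or pops a specified symbol. A \emph{configuration} $(q,\gamma,\bu)$ consists of a state, a stack content and a vector $\bu\in\Q_+^d$. A step applies a rule to the state and the stack as usual, picks a rational \emph{fraction} $\alpha\in(0,1]$, and replaces $\bu$ by $\bu+\alpha a$. The result must lie in $\Q_+^d$.

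For a word $w=a_1\cdots a_m$ over $\Z^d$ and $\bu,\bv\in\Q_+^d$, we write $\bu\act{w}\bv$ if firing $a_1,\dots,a_m$ with suitable fractions leads from $\bu$ to $\bv$ within $\Q_+^d$.

\paragraph{Decision problems.}
The input is a $\QPVASS$ with configurations $(p,\gamma,\bu)$ and $(q,\gamma',\bv)$. \emph{Reachability} asks whether some run leads from the first to the second. \emph{Coverability} asks whether some run leads from the first to a configuration $(q,\gamma',\bv')$ with $\bv'\ge\bv$.

\section{Upper Bound for Reachability}\label{sec:upper}

Fix an instance, and let $\Sigma\subseteq\Z^d$ consist of its updates and the zero vector. Ignoring the counters, consider the rule sequences that lead from $(p,\gamma)$ to $(q,\gamma')$. Their words of updates form a context-free language. We prefix each word with the zero vector, which has no effect on runs and excludes the empty word. A grammar in Chomsky normal form for the resulting language can be computed in polynomial time~\cite{HMU06}. Let $N$ be its set of nonterminals and $S$ its start symbol. We have to decide whether $\bu\act{w}\bv$ for some $w\in\Sigma^*$ with $S\der w$.

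\begin{definition}
The \emph{type} of $w\in\Sigma^*$ is the triple $\type(w)=(\Lambda,I,O)$, where
\begin{itemize}
\item $\Lambda$ is the set of letters occurring in $w$,
\item $I$ is the set of counters whose first nonzero update in $w$ is negative, and
\item $O$ is the set of counters whose last nonzero update in $w$ is positive.
\end{itemize}
For a type $\tau=(\Lambda,I,O)$ and $\bu,\bv\in\Q_+^d$, we write $\bu\act{\tau}\bv$ if $\bu$ is positive on $I$, $\bv$ is positive on $O$, and $\bv-\bu=\sum_{a\in\Lambda}\beta_aa$ for some rationals $\beta_a>0$.
\end{definition}

Everything we need about the continuous semantics is in the next lemma. We prove it in Section~\ref{sec:typeproof}, after deriving the upper bound from it.

\begin{lemma}[Type lemma]\label{lem:type}
Let $\tau=\type(w)$ and $\bu,\bv\in\Q_+^d$.
\begin{enumerate}
\item[(a)] If $\bu\act{w}\bv$, then $\bu\act{\tau}\bv$.
\item[(b)] If $\bu\act{\tau}\bv$, then $\bu\act{w^n}\bv$ for all sufficiently large $n$.
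\end{enumerate}
\end{lemma}

\paragraph{Skeletons.}
For $A,D\in N$, let
\[
P_{A,D}=\{(\type(x),\type(y))\mid x,y\in\Sigma^*,\ A\der xDy\}.
\]
An \emph{$A$-skeleton} is a word of letters and types that has one of two forms, with $(\sigma,\tau)\in P_{A,A}$:
\begin{itemize}
\item $\sigma\,a\,\tau$, where $A\to a$ is a production. This skeleton has depth $1$.
\item $\sigma\,\pi_1\pi_2\,\tau$, where $A\to BC$ is a production, $\pi_1$ is a $B$-skeleton and $\pi_2$ is a $C$-skeleton. Its depth is one more than the larger of the depths of $\pi_1$ and $\pi_2$.
\end{itemize}
By induction, a skeleton of depth $\ell$ has length at most $5\cdot2^{\ell-1}-2$. We define $\bu\act{\pi}\bv$ for a skeleton $\pi$ by composing the relations of its letters and types.

\begin{proposition}\label{prop:skeleton}
Let $A\in N$ and $\bu,\bv\in\Q_+^d$. There is a word $w$ with $A\der w$ and $\bu\act{w}\bv$ if and only if there is an $A$-skeleton $\pi$ of depth at most $|N|$ with $\bu\act{\pi}\bv$.
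\end{proposition}

\begin{proof}
Suppose that $\bu\act{w}\bv$, and that a derivation tree for $A\der w$ contains $\ell$ distinct nonterminals. We find a skeleton of depth at most $\ell$ by induction on $\ell$. Choose a node labeled $A$ with no other $A$ below it, and let $w'$ be its yield. Then $w=xw'y$ with $A\der xAy$. By Lemma~\ref{lem:type}(a), we may replace $x$ and $y$ in the run by their types. If the chosen node uses a production $A\to a$, we are done. Otherwise it uses a production $A\to BC$. Neither of its two subtrees contains $A$, so by induction we may replace their yields by skeletons of depth at most $\ell-1$.

For the converse, we use induction on the depth. Write $\pi=\sigma\pi'\tau$ and
\[
\bu\act{\sigma}\bu'\act{\pi'}\bv'\act{\tau}\bv .
\]
There is a word $w'$ with $A\der w'$ and $\bu'\act{w'}\bv'$. This is immediate if $\pi'$ is a letter, and follows by induction if $\pi'=\pi_1\pi_2$. Choose $x$ of type $\sigma$ and $y$ of type $\tau$ with $A\der xAy$. By Lemma~\ref{lem:type}(b), any sufficiently large $n$ satisfies both $\bu\act{x^n}\bu'$ and $\bv'\act{y^n}\bv$. Take $w=x^nw'y^n$.
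\end{proof}

\paragraph{Computing the types of pumps.}
There are at most $2^{|\Sigma|+2d}$ types. They form a monoid under $\type(x)\type(y)=\type(xy)$. Indeed, the letters of $xy$ are those of $x$ and $y$. The first nonzero update of a counter in $xy$ comes from $x$ if some letter of $x$ changes that counter, and from $y$ otherwise. The case of last updates is symmetric.

Let $T_A=\{\type(w)\mid w\in\Sigma^*,\ A\der w\}$. By induction on derivations, the sets $T_A$ and $P_{A,D}$ are the least sets such that $(\type(\varepsilon),\type(\varepsilon))\in P_{A,A}$, such that $\type(a)\in T_A$ for each production $A\to a$, and such that each production $A\to BC$ satisfies
\begin{align*}
T_A&\supseteq T_BT_C,\\
P_{A,D}&\supseteq\{(\sigma,\tau\rho)\mid(\sigma,\tau)\in P_{B,D},\ \rho\in T_C\}\cup\{(\rho\sigma,\tau)\mid(\sigma,\tau)\in P_{C,D},\ \rho\in T_B\}.
\end{align*}
Saturation therefore computes all these sets in exponential time.

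\paragraph{The algorithm.}
Compute the sets $P_{A,A}$. Following the inductive definition, guess an $S$-skeleton $\pi$ of depth at most $|N|$, and let $n$ be its length. Introduce variables $\bz_0,\dots,\bz_n\ge\zero$ with $\bz_0=\bu$ and $\bz_n=\bv$. For coverability, require $\bz_n\ge\bv$ instead. If the $i$-th symbol of $\pi$ is a letter $a$, require $\bz_i=\bz_{i-1}+\alpha_ia$ with $0<\alpha_i\le1$. If it is a type $\tau$, require $\bz_{i-1}\act{\tau}\bz_i$, using fresh variables for the coefficients $\beta_a$.

This is a system of linear constraints of exponential size. To remove the strict inequalities, replace each constraint $t>0$ by $t\ge\delta$ for a common variable $\delta\le1$, and ask whether $\delta$ can be made positive. Linear programming over $\Q$ takes polynomial time~\cite{Kha79}, so the whole test takes exponential time. By Proposition~\ref{prop:skeleton}, some guess succeeds exactly on the positive instances. This gives the upper bound in Theorem~\ref{thm:strong}.

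\subsection{Proof of the type lemma}\label{sec:typeproof}

Let $w=a_1\cdots a_m$ and $\tau=(\Lambda,I,O)$.

For (a), a counter must be positive before it is decremented, and is positive after it is incremented. So $\bu$ is positive on $I$ and $\bv$ is positive on $O$. Take for $\beta_a$ the sum of the fractions with which $a$ is fired.

For (b), divide each $\beta_a$ evenly among the occurrences of $a$, so that $\bv-\bu=\sum_{i=1}^m\beta_ia_i$ with all $\beta_i>0$. Counters that no letter of $w$ changes agree in $\bu$ and $\bv$, and we ignore them.

First fire $w$ from $\bu$ with fractions $\eta,\eta^2,\dots,\eta^m$, for a rational $\eta>0$. After any prefix, the value of counter $j$ is a polynomial in $\eta$. If this polynomial is nonzero, then its lowest nonzero coefficient is positive: it is $\bu(j)$ if $\bu(j)>0$, and otherwise it is the first nonzero update of $j$, which is positive because $j\notin I$. After the whole word, the polynomial is nonzero. Hence, for all small $\eta$,
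\[
\bu\act{w}\bu':=\bu+\sum_i\eta^ia_i ,
\]
and $\bu'$ is positive on all counters. The same argument, applied backwards from $\bv$ with $O$ in place of $I$, shows that for all small $\eta$ the vector
\[
\bv':=\bv-\sum_i\eta^{m+1-i}a_i
\]
is positive on all counters and satisfies $\bv'\act{w}\bv$. Fix $\eta$ so small that, in addition, all numbers $\beta_i'=\beta_i-\eta^i-\eta^{m+1-i}$ are positive. Then $\bv'-\bu'=\sum_i\beta_i'a_i$.

Now fire $n$ copies of $w$ from $\bu'$, always giving $a_i$ the fraction $\beta_i'/n$. This leads to $\bv'$. Each copy starts on the line segment between $\bu'$ and $\bv'$, where all counters are at least some $\delta>0$ that is independent of $n$. Within one copy, a counter changes by at most $\frac1n\sum_i\beta'_i\|a_i\|_\infty$. For all large $n$, this change is at most $\delta$ and all fractions are at most $1$. Hence $\bu\act{w^{n+2}}\bv$. \qed

\section{$\NEXPTIME$-hardness of Comparing Two Words}\label{sec:words}

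We turn to the lower bound. A \emph{two-tape automaton} over an alphabet $\Theta$ is a nondeterministic finite automaton whose edges are labeled by pairs $(a,b)$ with $a,b\in\Theta\cup\{\varepsilon\}$. Such an edge appends $a$ to the first tape and $b$ to the second. An accepting path is \emph{matching} if it writes the same word on both tapes.

\begin{lemma}\label{lem:words}
For each $L\in\NEXPTIME$ there is an alphabet $\Theta$ with the following property. From a word $w$, one can compute in polynomial time a two-tape automaton $\mathcal A$ over $\Theta$ and a number $k\ge2$ in unary, such that $w\in L$ if and only if $\mathcal A$ has a matching path with exactly $2^k-1$ edges.
\end{lemma}

\begin{proof}
Take a nondeterministic one-tape Turing machine that accepts $L$ within $t=2^{p(|w|)}$ steps, for a polynomial $p$. Write its configurations as words, with the state placed before the scanned symbol. A step then replaces one factor according to one of finitely many rules, of the form $qa\to bq'$ or $cqa\to q'cb$. Let $\Theta$ consist of the tape symbols, the states and a separator $\#$. Let $q_0$ be the initial state and $\square$ the blank.

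The automaton $\mathcal A$ first writes a word $C_0\#$ with $C_0\in\square^*q_0w\square^*$ on the first tape. Then it performs any number of passes. In a pass, it writes a $\#$-free word on both tapes, then the right side of some rule on the first tape and its left side on the second, then another $\#$-free word on both tapes, and then $\#$ on both tapes. Finally it writes on the second tape a $\#$-free word containing an accepting state, followed by $\#$. This takes polynomially many states, and we can arrange that each edge writes at least one letter.

Thus $\mathcal A$ writes exactly the pairs
\[
\bigl(C_0\#\,C_1'\#\cdots C_n'\#,\quad C_1\#\cdots C_n\#\,C_{n+1}\#\bigr)
\]
in which $C_0$ is an initial configuration, each $C_i'$ arises from $C_i$ by one rule, and $C_{n+1}$ contains an accepting state. The two words are equal if and only if $C_0=C_1$ and $C_i'=C_{i+1}$ for $1\le i\le n$. In that case $C_1,\dots,C_{n+1}$ is an accepting computation. So a matching path of any length implies $w\in L$.

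Conversely, if $w\in L$, pad the input with $t$ blanks on each side. An accepting computation then gives a matching path with at most $2(t+1)(2t+|w|+2)$ edges. Let $k$ be least such that $2^k$ exceeds this number. Adding a loop labeled $(\varepsilon,\varepsilon)$ to each final state lets us extend the path to exactly $2^k-1$ edges.
\end{proof}

\section{From Two Words to $\QPVASS$}\label{sec:lower}

Fix $\mathcal A$ and $k$ as in Lemma~\ref{lem:words}. We construct an $8$-dimensional $\QPVASS$ $\mathcal M$ and configurations $C_{\mathit{init}}$, $C_{\mathit{fin}}$ with the following property.

\begin{theorem}\label{thm:reduction}
If $\mathcal A$ has a matching path with $2^k-1$ edges, then $C_{\mathit{init}}$ can reach $C_{\mathit{fin}}$. If $C_{\mathit{init}}$ can cover $C_{\mathit{fin}}$, then $\mathcal A$ has such a path.
\end{theorem}

\paragraph{Overview of the reduction.}
The machine stores the two tapes in a vector of three counters. It simulates each edge of $\mathcal A$ by a round that multiplies this vector by a matrix, while the stack counts the rounds. A final test compares the first two coordinates. The rounds and the test together make $2^k$ \emph{blocks}. The mass is $m=3\cdot2^{-k}$ and each block earns at most $m$, so a total payment of $3$ forces every block to earn the maximum.

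\paragraph{Encoding the tapes.}
Identify $\Theta$ with $\{0,\dots,s-1\}$ and put $B=3s$. Define
\[
\val(\varepsilon)=\tfrac13,\qquad \val(Ua)=\frac{\val(U)+a}{B}\quad(U\in\Theta^*,\ a\in\Theta).
\]
By induction, $\val(Ua)$ lies in the open interval $(\frac aB,\frac{a+1}B)\subseteq(0,\frac13)$. So the value of a word tells whether it is empty and, if it is not, determines its last letter and the value of the remaining prefix. Hence $\val$ is injective. We encode a pair of words by the column vector
\[
\code(U,V)=\bigl(\val(U),\ \val(V),\ 1-\val(U)-\val(V)\bigr)^{\mathsf T}.
\]
Its entries are positive and sum to $1$, and none exceeds the third.

Put $(\lambda_a,\delta_a)=(1,a)$ for $a\in\Theta$ and $(\lambda_\varepsilon,\delta_\varepsilon)=(B,0)$. In both cases, $B\val(Ua)=\lambda_a\val(U)+\delta_a$. For an edge label $(a,b)$, let
\[
M_{a,b}=\begin{pmatrix}
\lambda_a+\delta_a&\delta_a&\delta_a\\
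\delta_b&\lambda_b+\delta_b&\delta_b\\
B-\lambda_a-\delta_a-\delta_b&B-\lambda_b-\delta_a-\delta_b&B-\delta_a-\delta_b
\end{pmatrix}.
\]
Each column sums to $B$, and
\begin{equation}\label{eq:matrix}
M_{a,b}\,\code(U,V)=B\,\code(Ua,Vb).
\end{equation}
The first two coordinates of~\eqref{eq:matrix} hold because the entries of $\code(U,V)$ sum to $1$. The third holds because the entries on both sides sum to $B$.

\begin{example}
Let $s=2$, so $B=6$. Appending the letter $1$ to the first of two empty tapes corresponds to
\[
\begin{pmatrix}2&1&1\\0&6&0\\4&-1&5\end{pmatrix}
\begin{pmatrix}1/3\\1/3\\1/3\end{pmatrix}
=6\begin{pmatrix}2/9\\1/3\\4/9\end{pmatrix}.
\]
\end{example}

\paragraph{Formal construction.}
The counters of $\mathcal M$ are two banks $\bx=(x_1,x_2,x_3)$ and $\by=(y_1,y_2,y_3)$, a controlling counter $c$, and a counter $g$. We write updates and valuations in the order $(\bx;\by;c;g)$. Let $\be_1,\be_2,\be_3$ be the unit vectors of $\Z^3$ and let $\one=(1,1,1)$. There are three gadgets, each a fixed sequence of updates:
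\[
\begin{array}{lll}
\mathrm{Halve}(r):&(-2\cdot\one;\ \one;\ 0;\ r+1),&\text{then }(\one;\ -\one;\ 0;\ 0).\\[4pt]
\mathrm{Round}(a,b):&(-B\be_i;\ M_{a,b}\be_i;\ B;\ 0)\text{ for }i=3,2,1,&\text{then }(\be_i;\ -\be_i;\ 0;\ 0)\text{ for }i=1,2,3.\\[4pt]
\mathrm{Test}:&(-\be_1-\be_2;\ \zero;\ 2;\ 0),&\text{then }(-\be_3;\ \zero;\ 1;\ 0).
\end{array}
\]
The stack alphabet is $\{1,\dots,k\}$. A \emph{tick} pops the top symbol $i$ and, if $i>1$, pushes $i-1$ twice. It is carried out by rules with update zero. By induction on $i$, a stack holding just $i$ becomes empty after exactly $2^i-1$ ticks, and its height never exceeds $i$.

The states of $\mathcal M$ are those of $\mathcal A$, states $q_{\mathit{init}}$ and $q_{\mathit{fin}}$, and fresh intermediate states. They are connected as follows.
\begin{enumerate}
\item The sequence $\mathrm{Halve}(k),\dots,\mathrm{Halve}(1)$ leads from $q_{\mathit{init}}$ to the initial state of $\mathcal A$.
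\item Each edge of $\mathcal A$ with label $(a,b)$ is replaced by a tick followed by $\mathrm{Round}(a,b)$.
\item $\mathrm{Test}$ leads from each final state of $\mathcal A$ to $q_{\mathit{fin}}$.
\end{enumerate}
Finally, let
\[
C_{\mathit{init}}=\bigl(q_{\mathit{init}},\ k,\ (\one;\zero;0;0)\bigr),\qquad
C_{\mathit{fin}}=\bigl(q_{\mathit{fin}},\ \varepsilon,\ (\zero;\zero;3;k)\bigr).
\]
As far as states and stack are concerned, the runs from $C_{\mathit{init}}$ to $q_{\mathit{fin}}$ with empty stack follow precisely the accepting paths of $\mathcal A$ with $2^k-1$ edges. It remains to analyze the counters.

\paragraph{Halving.}
Recall that $m=3\cdot2^{-k}$, so $m<1$ and $m\code(\varepsilon,\varepsilon)=2^{-k}\one$.

\begin{lemma}[Halving lemma]\label{lem:halve}
Consider the runs of $\mathrm{Halve}(k),\dots,\mathrm{Halve}(1)$ from $(\one;\zero;0;0)$.
\begin{itemize}
\item Soundness: If such a run ends with $g\ge k$, then it ends with $\bx+\by=2^{-k}\one$.
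\item Completeness: Some such run ends in $(2^{-k}\one;\zero;0;k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both banks remain multiples of $\one$. Let $\bx+\by$ equal $\mu_r\one$ before $\mathrm{Halve}(r)$ and $\mu_0\one$ at the end, so that $\mu_k=1$. Let $\alpha_r$ be the fraction of the first step of $\mathrm{Halve}(r)$. Then $2\alpha_r\le\mu_r$, because both banks stay nonnegative, and $\mu_{r-1}=\mu_r-\alpha_r$. The counter $g$ gains
\[
(r+1)\alpha_r=r\mu_r-(r-1)\mu_{r-1}-(\mu_r-2\alpha_r).
\]
Summing over $r$, we find that its final value is $k-\sum_{r=1}^k(\mu_r-2\alpha_r)$. If this is at least $k$, then $\alpha_r=\mu_r/2$ for all $r$, and so $\mu_0=2^{-k}$. For completeness, fire both steps of each $\mathrm{Halve}(r)$ with fraction $\mu_r/2$.
\end{proof}

\paragraph{Rounds and the test.}
The \emph{mass} of a valuation is the sum of the six counters in $\bx$ and $\by$. Each step of a round preserves the mass, since the columns of $M_{a,b}$ sum to $B$. Call the first three steps of a round, and both steps of the test, \emph{paid}. An execution of a block is \emph{full} if $\by=\zero$ at its start and $\bx=\zero$ right after its paid steps.

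\begin{lemma}[Payment lemma]\label{lem:pay}
An execution of a block that starts with mass $m$ increases $c$ by at most $m$, with equality if and only if it is full.
\end{lemma}

\begin{proof}
A paid step adds to $c$ exactly what it subtracts from $x_1+x_2+x_3$, and the other steps leave $c$ unchanged. So the gain is the value of $x_1+x_2+x_3$ at the start, minus its value after the paid steps. The first value is at most $m$, with equality if and only if $\by=\zero$ at the start. The second is at least $0$, with equality if and only if $\bx=\zero$ after the paid steps.
\end{proof}

\begin{lemma}[Simulation lemma]\label{lem:sim}
Suppose that $\bx=m\code(U,V)$ and $\by=\zero$.
\begin{itemize}
\item Soundness: Each full execution of $\mathrm{Round}(a,b)$ ends with $\bx+\by=m\code(Ua,Vb)$. If $\mathrm{Test}$ has a full execution, then $U=V$.
\item Completeness: Some full execution of $\mathrm{Round}(a,b)$ ends with $\bx=m\code(Ua,Vb)$ and $\by=\zero$. If $U=V$, then $\mathrm{Test}$ has a full execution.
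\end{itemize}
\end{lemma}

\begin{proof}
Let $x_1,x_2,x_3$ denote the values at the start. They lie in $(0,1)$, and $x_3\ge x_2$.

The paid steps of a round empty $\bx$ if and only if the step with index $i$ has fraction $x_i/B$, for each $i$. By~\eqref{eq:matrix}, they then produce $\by=m\code(Ua,Vb)$. The remaining steps preserve $\bx+\by$, which proves soundness for rounds.

For completeness, we check that the paid steps with these fractions keep $\by$ nonnegative. The first two rows of $M_{a,b}$ are nonnegative, so only $y_3$ needs attention. Since $\delta_a,\delta_b<s$ and $\lambda_b+\delta_b\le B=3s$, the third entry of the last row exceeds $s$ and the second exceeds $-s$. Thus $y_3$ is positive after the step with $i=3$, and exceeds $s(x_3-x_2)/B\ge0$ after the step with $i=2$. After the step with $i=1$, we have $\by=m\code(Ua,Vb)$, whose entries lie in $(0,1)$. Using these entries as the fractions of the last three steps moves all of $\by$ back to $\bx$.

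The test can empty $\bx$ if and only if $x_1=x_2$, in which case it uses the fractions $x_1$ and $x_3$. As $\val$ is injective, $x_1=x_2$ is equivalent to $U=V$.
\end{proof}

\subsection{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Suppose that $\mathcal A$ has a matching path with $2^k-1$ edges. By the completeness parts of Lemmas~\ref{lem:halve} and~\ref{lem:sim}, the machine can reach $\bx=m\code(\varepsilon,\varepsilon)$, $\by=\zero$ and $g=k$, follow the path with full rounds, and finish with a full test. Both banks and the stack are then empty, and $c=2^km=3$ by Lemma~\ref{lem:pay}. This is $C_{\mathit{fin}}$.

Conversely, consider a run that covers $C_{\mathit{fin}}$. It follows an accepting path with $2^k-1$ edges, and so executes $2^k$ blocks. Only the halving gadgets change $g$. By Lemma~\ref{lem:halve}, the first block therefore starts with $\bx+\by=m\code(\varepsilon,\varepsilon)$, and so every block starts with mass $m$. Since $c$ grows from $0$ to at least $3=2^km$, Lemma~\ref{lem:pay} shows that every block is full. In particular, every block starts with $\by=\zero$. By induction with Lemma~\ref{lem:sim}, every block starts with $\bx=m\code(U,V)$, where $U$ and $V$ are the words written so far. The test is full, so the path is matching.
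\end{proof}

\section{Coverability, Number of Counters and Encodings}

Let $L\in\NEXPTIME$. By Lemma~\ref{lem:words} and Theorem~\ref{thm:reduction}, a word $w$ belongs to $L$ if and only if $C_{\mathit{init}}$ can reach $C_{\mathit{fin}}$, and this holds if and only if $C_{\mathit{init}}$ can cover $C_{\mathit{fin}}$.

The machine $\mathcal M$ has $8$ counters and polynomially many rules. Its stack-height is at most $k$ on every run from $C_{\mathit{init}}$. All numbers in its updates and in the two configurations are integers of absolute value at most $\max(B,k+1)$. Here $B$ depends only on $L$, and $k$ is polynomial in $|w|$. The reduction therefore runs in polynomial time even when it writes its numbers in unary. Together with Section~\ref{sec:upper}, this proves Theorem~\ref{thm:strong}, and hence Theorem~\ref{thm:main}.

If the initial configuration may be written in binary, then $7$ counters suffice. We simply start with $\bx=2^{-k}\one$ and omit $g$ and the halving gadgets.

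\section{Conclusion}

The $\NEXPTIME$-completeness of reachability in continuous pushdown VASS rests on two elementary facts. A word that can be repeated is described by a few linear constraints, and a conserved mass lets one counter certify exponentially many exact transfers. We do not know the least dimension in which the problem is $\NEXPTIME$-hard. Between the one-counter algorithms of~\cite{PR24} and the eight counters used here, the cases of two and three counters seem the natural next step.

\begin{thebibliography}{99}

\bibitem{ABO26}
M.~Ajdar\'ow, A.~R. Balasubramanian and \L.~Orlikowski.
Reachability in fixed-dimensional continuous VASS.
In \emph{CONCUR}, 2026. arXiv:2606.30042.

\bibitem{BHMTZ25}
A.~R. Balasubramanian, M.~Hague, R.~Majumdar, R.~S. Thinniyam and G.~Zetzsche.
General decidability results for systems with continuous counters.
arXiv:2511.21559, 2025.

\bibitem{BMTZ24}
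A.~R. Balasubramanian, R.~Majumdar, R.~S. Thinniyam and G.~Zetzsche.
Reachability in continuous pushdown VASS.
\emph{Proc. ACM Program. Lang.} 8 (POPL), 2024. arXiv:2310.16798.

\bibitem{BH17}
M.~Blondin and C.~Haase.
Logics for continuous reachability in Petri nets and vector addition systems with states.
In \emph{LICS}, 2017.

\bibitem{CLLLM21}
W.~Czerwi\'nski, S.~Lasota, R.~Lazi\'c, J.~Leroux and F.~Mazowiecki.
The reachability problem for Petri nets is not elementary.
\emph{J. ACM} 68(1), 2021.

\bibitem{CO21}
W.~Czerwi\'nski and \L.~Orlikowski.
Reachability in vector addition systems is Ackermann-complete.
In \emph{FOCS}, 2021. arXiv:2104.13866.

\bibitem{DA87}
R.~David and H.~Alla.
Continuous Petri nets.
In \emph{8th European Workshop on Application and Theory of Petri Nets}, 1987.

\bibitem{FH15}
E.~Fraca and S.~Haddad.
Complexity analysis of continuous Petri nets.
\emph{Fundamenta Informaticae} 137(1), 2015.

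\bibitem{HMU06}
J.~E. Hopcroft, R.~Motwani and J.~D. Ullman.
\emph{Introduction to Automata Theory, Languages, and Computation}.
3rd edition, Addison-Wesley, 2006.

\bibitem{Kha79}
L.~G. Khachiyan.
A polynomial algorithm in linear programming.
\emph{Soviet Mathematics Doklady} 20, 1979.

\bibitem{Pat70}
M.~S. Paterson.
Unsolvability in $3\times3$ matrices.
\emph{Studies in Applied Mathematics} 49, 1970.

\bibitem{PR24}
G.~A. P\'erez and S.~Rao.
On continuous pushdown VASS in one dimension.
In \emph{CONCUR}, LIPIcs 311, 2024. arXiv:2402.13237.

\bibitem{Sip12}
M.~Sipser.
\emph{Introduction to the Theory of Computation}.
3rd edition, Cengage Learning, 2012.

\end{thebibliography}

\end{document}
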